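\documentclass[a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\title{Galvin's Problem in Non-Separable Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\diam}{diam}
\begin{document}
\begin{abstract}
We show that in dimension three and higher, Galvin's problem for metrizable spaces reduces to the same problem for sets of reals.
For spaces of weight less than $\aleph_\omega$ we prove in ZFC that the Ramsey degree of the topological space $\Q$ is attained on a separable subspace and is never smaller than it is in $\R$.
For spaces of arbitrary weight we prove, under a standard covering hypothesis, that the conjectured value $k!(k-1)!$ occurs in some metrizable space if and only if it occurs in $\R$.
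In particular, under GCH it occurs in no metrizable space for any $k\geq 3$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
This paper concerns the question of which topological spaces satisfy a Ramsey theorem whose homogeneous sets are homeomorphic to the rationals.
A coloring that goes back to Sierpi\'nski~\cite{Sierp} splits the $k$-element sets of reals into $k!(k-1)!$ classes, all of which appear on every topological copy of $\Q$.
Galvin's conjecture in dimension $k$ says that every finite coloring of $[\R]^k$ can be reduced to this many colors on some copy of $\Q$.
Raghavan and Todorcevic~\cite{RT1} proved the case $k=2$ from large cardinals.
Their hypothesis was weakened by Eisworth~\cite{Eis} and removed by Inamdar~\cite{Ina}.
The theorem holds far beyond the real line: it is true in every metrizable space that is not $\sigma$-discrete.

This led Raghavan and Todorcevic to ask for the optimal class of spaces in which the bound $k!(k-1)!$ holds; see the General Problem of \cite{RT1} and Question~4 of \cite{RT2}.
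They showed in \cite{RT2} that no finite bound holds in a Hausdorff space of cardinality at most $\aleph_{k-2}$.
So the real line fails in dimension three under the Continuum Hypothesis.
But this obstruction is a matter of cardinality, and the Erd\H{o}s--Rado theorem suggests that it might disappear in larger spaces, such as Hilbert spaces of large density.

We show that it does not.
Under GCH, no metrizable space of any size satisfies the bound $k!(k-1)!$ for any $k\geq 3$.
This follows from a characterization which does not depend on the size of the continuum.
Assume a covering hypothesis whose failure requires large cardinals.
Then a metrizable space satisfies the bound in a dimension $k\geq 3$ exactly when it contains a one-to-one continuous image of a set of reals that satisfies it.
For spaces of weight less than $\aleph_\omega$ no hypothesis is needed, and the characterization holds for every finite bound.

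Here is the main idea.
A metric space whose weight has uncountable cofinality is an increasing union of closed sets of smaller weight.
Suppose that a copy of $\Q$ meets each layer of this union in at most one point.
Using the distances from the closed sets, one point can turn a scale into a layer, and a second point can turn that layer into a coarser scale.
With three points this can be iterated, and we show that the length of the iteration takes all positive values on the copy.
Coloring a tuple by the length of such a recursion is an idea of Baumgartner~\cite{Baum}, which was carried to higher dimensions in \cite{RT2}.
In those arguments each step recovers an earlier point from a finite list of candidates, and this is what ties them to small cardinalities.
Our recursion recovers only approximate scales, so it needs no bound on the cardinality.
The induction on the weight, with a special step at singular cardinals of countable cofinality, is familiar from the problem of partitioning a space into two sets that contain no Cantor set; see Weiss~\cite{Weiss}.

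The precise statements, and their limits, are given in Sections~\ref{sec:small} and~\ref{sec:all}.

\section{Ramsey degrees in spaces of small weight}\label{sec:small}
By a \emph{copy} we always mean a space homeomorphic to $\Q$.
\begin{Def}\label{def:degree}
For a space $X$ and integers $k,l,t\geq 1$, the relation $X\rightarrow(\Q)^k_{l,t}$ says that every $c:[X]^k\rightarrow l$ takes at most $t$ values on $[Y]^k$ for some copy $Y\subseteq X$.
The \emph{$k$-dimensional Ramsey degree of $\Q$ in $X$}, written $T_k(X)$, is the least $t$ for which this relation holds for all $l$.
If there is no such $t$, then $T_k(X)=\infty$.
\end{Def}
The known results that we compare with are the following.
\begin{Theorem}\label{thm:known}
\mbox{}
\begin{enumerate}
\item \textup{(\cite{RT1,Ina})} If $X$ is metrizable and not $\sigma$-discrete, then $T_2(X)=2$.
\item \textup{(\cite{Baum} for $k=2$, \cite{RT2} in general)} If $k\geq 2$ and $X$ is a Hausdorff space with $|X|\leq\aleph_{k-2}$, then $T_k(X)=\infty$.
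\end{enumerate}
\end{Theorem}
In the positive direction, Shelah~\cite{Sh} showed from large cardinals that it is consistent for $T_k(\R)$ to be finite for every $k$.

In dimension two, separable subspaces do not determine the degree.
For an example, choose for each countable limit ordinal an increasing $\omega$-sequence converging to it, and let $X\subseteq\omega_1^{\,\omega}$ be the set of these sequences, with the first-difference metric (Stone~\cite{Stone}).
This space is not $\sigma$-discrete, so $T_2(X)=2$.
Its separable subspaces are countable, so each of them has infinite degree.
Our first theorem shows that this cannot happen in higher dimensions below $\aleph_\omega$.
\begin{Theorem}\label{thm:small}
Let $X$ be a metrizable space of weight less than $\aleph_\omega$, and let $k\geq 3$ and $t\geq 1$ be integers.
The following are equivalent:
\begin{enumerate}
\item[(a)] $T_k(X)\leq t$;
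\item[(b)] there are a set $S\subseteq 2^\omega$ with $T_k(S)\leq t$ and a continuous injection of $S$ into $X$.
\end{enumerate}
\end{Theorem}
So the real line is the best space in this class.
\begin{Cor}\label{cor:line}
Let $X$ be a metrizable space of weight less than $\aleph_\omega$ and let $k\geq 3$.
Then $T_k(X)=T_k(X')$ for some separable $X'\subseteq X$.
Moreover $T_k(X)\geq T_k(\R)$, with equality if $X$ contains a Cantor set.
\end{Cor}
It also follows that the bound on $|X|$ in Theorem~\ref{thm:known}(2) can be traded for a bound on the continuum.
\begin{Cor}\label{cor:ch}
If $k\geq 3$ and $2^{\aleph_0}\leq\aleph_{k-2}$, then $T_k(X)=\infty$ for every metrizable space $X$ of weight less than $\aleph_\omega$.
\end{Cor}

\section{Ramsey degrees in arbitrary metrizable spaces}\label{sec:all}
To pass singular cardinals we use the following assumption.
\begin{Def}\label{def:cov}
The \emph{covering hypothesis} is the statement that for every uncountable cardinal $\lambda$ of countable cofinality, there is a family of $\lambda^+$ countable subsets of $\lambda$ such that every countable subset of $\lambda$ is contained in one of them.
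\end{Def}
It follows from GCH, and from CH together with the Singular Cardinals Hypothesis.
By Jensen's covering theorem it also holds if $0^\sharp$ does not exist (see \cite{Je}).
In particular it places no bound on the continuum.
\begin{Theorem}\label{thm:all}
Assume the covering hypothesis.
Let $X$ be any metrizable space and let $k\geq 3$.
The following are equivalent:
\begin{enumerate}
\item[(a)] $T_k(X)=k!(k-1)!$;
\item[(b)] there are a set $S\subseteq 2^\omega$ with $T_k(S)=k!(k-1)!$ and a continuous injection of $S$ into $X$.
\end{enumerate}
\end{Theorem}
This reduces the metrizable case of the problem of Raghavan and Todorcevic to sets of reals, and under GCH it settles that case.
\begin{Cor}\label{cor:all}
Let $k\geq 3$.
\begin{enumerate}
\item Under the covering hypothesis, some metrizable space $X$ has $T_k(X)=k!(k-1)!$ if and only if $T_k(\R)=k!(k-1)!$.
\item Under GCH, and more generally under CH and the Singular Cardinals Hypothesis, $T_k(X)>k!(k-1)!$ for every metrizable space $X$.
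\end{enumerate}
\end{Cor}
Thus no large cardinal axiom compatible with GCH yields Galvin's bound for triples in even one metrizable space.

We do not know whether the covering hypothesis can be dropped from Theorem~\ref{thm:all}.
Nor do we know whether Theorem~\ref{thm:small} holds at weight $\aleph_\omega$ and beyond.
There our argument excludes the value $k!(k-1)!$ under GCH, but not larger finite values.
We also do not determine $T_k(\R)$ itself when the continuum is large.

\section{Notation}\label{sec:notation}
Metrics are denoted by $d$, and $d(x,F)$ is the distance from a point to a set, with $d(x,\emptyset)=\infty$.
Open subsets of a copy $Y$ are open relative to $Y$.

For a cardinal $\kappa$ and distinct $x,y\in\kappa^\omega$, we let $\Delta(x,y)$ be the least $n$ with $x(n)\neq y(n)$, and we use the metric $d(x,y)=2^{-\Delta(x,y)}$.
The words \emph{left} and \emph{right} refer to the lexicographic order of $\kappa^\omega$.
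We fix a well-ordering $\prec$ of $\kappa^\omega$, to which the words \emph{earlier} and \emph{later} refer.
A \emph{cell} of $Y\subseteq\kappa^\omega$ is a non-empty set of the form $\{y\in Y: s\subseteq y\}$ with $s\in\kappa^{<\omega}$.

A function $c:X^3\rightarrow\omega$ on ordered triples is \emph{wild} on $Y\subseteq X$ if it takes every positive value on $Y^3$.

\section{Some preliminaries}\label{sec:prelim}
By a theorem of Sierpi\'nski (see \cite{Eng}), the copies are the non-empty countable metrizable spaces without isolated points.
Hence dense subsets and non-empty open subsets of a copy are copies.
So is the image of a copy under a continuous injection into a metrizable space.
Pulling colorings back along such an injection gives our first lemma.
\begin{Lemma}\label{lem:image}
If $X$ is metrizable and there is a continuous injection of $S$ into $X$, then $T_k(X)\leq T_k(S)$.
\end{Lemma}
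The next lemma is close to one used in \cite{RT2}.
\begin{Lemma}\label{lem:thin}
Let $Y$ be a copy.
\begin{enumerate}
\item For every ordinal-valued function $\alpha$ on $Y$, there is a copy $Y'\subseteq Y$ on which $\alpha$ is either constant, or one-to-one with range of order type $\omega$.
\item Any two orderings of $Y$ of type $\omega$ agree on some copy $Y'\subseteq Y$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Fix a metric on $Y$, and fix a function $p$ with $p(n)<n$ for $n\geq1$ that takes every value in $\omega$ infinitely often.
Any one-to-one sequence $\langle y_n:n<\omega\rangle$ with $d(y_n,y_{p(n)})<2^{-n}$ for $n\geq 1$ enumerates a copy.
For (2), we can choose such a sequence to be increasing in both orderings, because non-empty open sets are infinite.

For (1), let $\gamma$ be least such that $\{y:\alpha(y)<\gamma\}$ is dense in some non-empty open set $U$.
Then $\{y:\alpha(y)<\gamma'\}$ is nowhere dense for every $\gamma'<\gamma$.
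If $\gamma=\gamma'+1$, then $\{y\in U:\alpha(y)=\gamma'\}$ is dense in $U$, so it is a copy.
If $\gamma$ is a limit, then for each $\gamma'<\gamma$ the set $\{y\in U:\gamma'<\alpha(y)<\gamma\}$ is dense in $U$.
So we can choose a sequence as above along which $\alpha$ is strictly increasing.
\end{proof}
\begin{Lemma}\label{lem:wild}
Let $c:X^3\rightarrow\omega$, $k\geq 3$ and $t\geq 1$.
There is a finite coloring of $[X]^k$ that takes more than $t$ values on every infinite set on which $c$ is wild.
\end{Lemma}
\begin{proof}
Color $s\in[X]^k$ by the set of residues modulo $tk^3+1$ of the values of $c$ on $s^3$.
Each color is a set of at most $k^3$ residues.
If $c$ is wild on an infinite set $Y$, then every residue belongs to the color of some $s\in[Y]^k$.
\end{proof}
We also need Sierpi\'nski's coloring of $\kappa^\omega$.
\begin{Def}\label{def:type}
Let $x_1,\dots,x_k$ list a set $s\in[\kappa^\omega]^k$ from left to right.
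We call $s$ \emph{proper} if the numbers $\Delta(x_i,x_{i+1})$, for $1\leq i<k$, are distinct.
The \emph{type} of a proper set consists of the relative order of these $k-1$ numbers and the relative order of $x_1,\dots,x_k$ under $\prec$.
\end{Def}
There are $k!(k-1)!$ types.
If $J$ is a cell of a copy $Y\subseteq\kappa^\omega$, then for arbitrarily large $n$ there are $s\in\kappa^n$ and $i<j$ such that $s^\frown i$ and $s^\frown j$ determine cells $J_0,J_1\subseteq J$.
We call this \emph{splitting $J$ at level $n$}.
Here $J_0$ lies to the left of $J_1$, and both cells have diameter less than the distance between them.
\begin{Lemma}\label{lem:types}
Every copy $Y\subseteq\kappa^\omega$ contains proper $k$-element sets of all types.
\end{Lemma}
\begin{proof}
By Lemma~\ref{lem:thin}(1) we may assume that $\prec$ has order type $\omega$ on $Y$.
Fix a type, and assign the cell $Y$ to the interval $\{1,\dots,k\}$.
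Go through the gaps $(i,i+1)$ in the order which the type prescribes for the numbers $\Delta(x_i,x_{i+1})$.
At each gap, cut the current interval containing it in two, and split the cell of that interval at a level above all levels used so far.
At the end there is one cell for each $i\leq k$.
The cells are infinite, so we can pick one point from each in any prescribed $\prec$-order.
\end{proof}

\section{Main Theorems}\label{sec:main}
We first isolate the property of a function that makes the recursion described in the introduction work.
\begin{Def}\label{def:relay}
Let $X$ be a metric space, let $Y\subseteq X$ be a copy, and let $g:X\times X\times(0,\infty)\rightarrow(0,\infty)$.
We say that $g$ is a \emph{relay on $Y$} if for all non-empty open $U,W\subseteq Y$ and all $\delta>0$, there are a point $a\in U$, a non-empty open $W'\subseteq W$, and numbers $\delta'\in(0,\delta]$ and $\rho>0$ with the following property:
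\begin{itemize}
\item[$(*)$] for every $\rho'\in(0,\rho]$ and every open $V\subseteq Y$ containing $a$, there is a non-empty open $V'\subseteq V$ such that
\[
g\bigl[V'\times W'\times[\rho',\rho]\bigr]\subseteq[\delta',\delta].
\]
\end{itemize}
For $x,w,z\in X$ and $\varepsilon>0$, put $\varepsilon_0=\varepsilon$ and
\[
\varepsilon_{i+1}=
\begin{cases}
g(z,w,\varepsilon_i)&\text{if $i$ is even,}\\
g(x,w,\varepsilon_i)&\text{if $i$ is odd.}
\end{cases}
\]
Let $N_g(x,w,z,\varepsilon)$ be the least $i$ with $\varepsilon_i>d(x,z)$, or $0$ if there is none.
\end{Def}
The order of the quantifiers matters.
The lower bound $\delta'$ on the output is fixed before the lower bound $\rho'$ on the input is known.
This lets us prepare the steps of the recursion in reverse order.
\begin{Lemma}\label{lem:relay}
Suppose that $g$ is a relay on $Y$ and that $r\geq 1$.
There are non-empty open $U,W\subseteq Y$ and $\delta>0$ such that for all $x\in U$, $w\in W$ and $\varepsilon\in(0,\delta]$, there is $z\in Y$ with $N_g(x,w,z,\varepsilon)=r$.
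\end{Lemma}
\begin{proof}
We define non-empty open sets $U_j,W_j$ and numbers $\delta_j>0$ for $j\leq r$, starting with $U_0=W_0=Y$ and $\delta_0=1$.
At stage $j<r$, apply Definition~\ref{def:relay} to $U_j$, $W_j$ and $\delta_j$.
Call the resulting objects $a_j$, $W_{j+1}$, $\delta_j'$ and $\rho_j$.
It remains to choose $U_{j+1}$ and $\delta_{j+1}$.

If $j=0$, use the fact that $a_0$ is not isolated to choose an open neighborhood $V_0$ of $a_0$ and a non-empty open set $U_1$, at a distance $\sigma>0$ from each other, with $\diam(V_0\cup U_1)<\delta_0'$.
Put $\delta_1=\min(\rho_0,\sigma)$.

If $j\geq 1$, put $V_j=U_j$ and $\delta_{j+1}=\min(\rho_j,\sigma)$.
We have $\delta_j'\leq\delta_j\leq\rho_{j-1}$.
So $(*)$ for stage $j-1$ gives a non-empty open $U_{j+1}\subseteq V_{j-1}$ with
\begin{equation}\label{eq:step}
g\bigl[U_{j+1}\times W_j\times[\delta_j',\delta_j]\bigr]\subseteq[\delta_{j-1}',\delta_{j-1}].
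\end{equation}

We claim that $U_r$, $W_r$ and $\delta_r$ work.
Let $x\in U_r$, $w\in W_r$ and $\varepsilon\in(0,\delta_r]$.
Put $\delta_r'=\varepsilon$.
By $(*)$ for stage $r-1$, choose a non-empty open $U_{r+1}\subseteq V_{r-1}$ that satisfies \eqref{eq:step} for $j=r$.
Pick $z\in U_{r+1}$.

The sets $W_j$ decrease, and $U_{j+2}\subseteq U_j$.
So for $i<r$, the set $U_{r-i+1}$ contains $z$ if $i$ is even and contains $x$ if $i$ is odd.
By \eqref{eq:step} and induction,
\[
\varepsilon_i\in[\delta_{r-i}',\delta_{r-i}]\qquad\text{for all } i\leq r.
\]
One of $x,z$ lies in $V_0$ and the other lies in $U_1$, so $\sigma\leq d(x,z)<\delta_0'$.
Therefore $\varepsilon_i\leq\sigma\leq d(x,z)$ for $i<r$, while $\varepsilon_r\geq\delta_0'>d(x,z)$.
\end{proof}
We apply this lemma twice.
The first application is the heart of the proof.
\begin{Lemma}\label{lem:chain}
Let a metric space $X$ be the union of an increasing sequence $\langle F_\xi:\xi<\theta\rangle$ of closed sets.
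Let $\alpha(x)$ be the least $\xi$ with $x\in F_\xi$.
There is $c:X^3\rightarrow\omega$ with the following property.
If $Y\subseteq X$ is a copy on which $\alpha$ is one-to-one with range of order type $\omega$, then for every $r\geq1$ there are $x,w,z\in Y$ with $\alpha(x)<\alpha(w)$ and $c(x,w,z)=r$.
\end{Lemma}
\begin{proof}
Let $\beta(u,\varepsilon)$ be the least $\xi$ with $d(u,F_\xi)<\varepsilon$.
Define
\[
g(u,w,\varepsilon)=d\bigl(w,F_{\beta(u,\varepsilon)}\bigr)
\]
if this distance is positive, and $g(u,w,\varepsilon)=1$ otherwise.
When $\alpha(x)<\alpha(w)$, define
\[
c(x,w,z)=N_g\bigl(x,w,z,d(w,F_{\alpha(x)})\bigr).
\]
Give all other triples the value $0$.

Let $Y$ be as in the statement, let $U,W\subseteq Y$ be non-empty and open, and let $\delta>0$.
Non-empty open subsets of $Y$ are infinite.
So we can successively choose $w^-\in W$, $a\in U$ and $w^+\in W$ with
\[
\alpha(w^-)<\alpha(a)<\alpha(w^+)\qquad\text{and}\qquad d(w^-,w^+)<\delta.
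\]
The closed set $F_{\alpha(a)}$ contains $w^-$ and not $w^+$, so
\begin{equation}\label{eq:start}
0<d(w^+,F_{\alpha(a)})<\delta.
\end{equation}
Put
\begin{gather*}
\delta'=\tfrac12\, d(w^+,F_{\alpha(a)}),\qquad \rho=\tfrac12\, d(a,F_{\alpha(w^-)}),\\
W'=\{w\in W: d(w,w^+)<\delta'\text{ and }d(w,w^-)<\delta\}.
\end{gather*}
To check $(*)$, take $\rho'$ and $V$ as there and let $V'=\{u\in V:d(u,a)<\rho'\}$.
If $u\in V'$ and $\varepsilon\in[\rho',\rho]$, then
\[
d(u,F_{\alpha(a)})<\rho'\leq\varepsilon\qquad\text{and}\qquad d(u,F_{\alpha(w^-)})>2\rho-\rho'\geq\varepsilon.
\]
Hence $\alpha(w^-)<\beta(u,\varepsilon)\leq\alpha(a)$.
For $w\in W'$ this gives
\[
\delta'\leq d(w,F_{\alpha(a)})\leq g(u,w,\varepsilon)\leq d(w,w^-)\leq\delta.
\]
So $g$ is a relay on $Y$.

Given $r\geq 1$, take $U$, $W$ and $\delta$ from Lemma~\ref{lem:relay}.
By \eqref{eq:start} there are $x\in U$ and $w\in W$ with $\alpha(x)<\alpha(w)$ and $0<d(w,F_{\alpha(x)})<\delta$.
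Lemma~\ref{lem:relay} now provides $z\in Y$ with $c(x,w,z)=r$.
\end{proof}
The second application moves the problem from a general metrizable space to a subspace of $\kappa^\omega$.
\begin{Lemma}\label{lem:zero}
Let $X$ be a metrizable space of weight at most $\kappa$, where $\kappa$ is infinite.
There are an injection $b:X\rightarrow\kappa^\omega$ with continuous inverse and a function $c:X^3\rightarrow\omega$ such that for every copy $Y\subseteq X$, either $c$ is wild on $Y$, or $b$ is a homeomorphic embedding on some copy $Y'\subseteq Y$.
\end{Lemma}
\begin{proof}
Fix a compatible metric and a base $\bigcup_{i<\omega}\BB_i$, where each $\BB_i$ is a discrete family of non-empty open sets (see \cite{Eng}).
Put $H_i=X\setminus\bigcup\BB_i$.
Let $b(x)(i)$ be the member of $\BB_i\cup\{H_i\}$ that contains $x$.
As $|\BB_i|\leq\kappa$, we may regard $b$ as a map into $\kappa^\omega$.
Since we started with a base, $b$ is one-to-one and its inverse is continuous.

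Let $g(u,w,\varepsilon)=2^{-i}$, where $i$ is least with $0<d(u,H_i)<\varepsilon$.
If there is no such $i$, let $g(u,w,\varepsilon)=1$.
This function does not depend on $w$.
Define $c(x,w,z)=N_g(x,w,z,d(x,w))$ if $x\neq w$, and $c(x,w,z)=0$ otherwise.

Let $Y\subseteq X$ be a copy, and let $B_i$ be the boundary of $H_i\cap Y$ in $Y$.
Each $B_i$ is closed and nowhere dense in $Y$.
Suppose first that some non-empty open $Y'\subseteq Y$ misses every $B_i$.
Then each coordinate of $b$ is locally constant on $Y'$, so $b$ is a homeomorphic embedding on $Y'$.

Otherwise $\bigcup_iB_i$ is dense in $Y$.
We show that $g$ is then a relay on $Y$.
Given $U$, $W$ and $\delta$, fix $n$ with $2^{-n}\leq\delta$.
Choose $m\geq n$ and
\[
a\in (U\cap B_m)\setminus\textstyle\bigcup_{i<n}B_i.
\]
For each $i<n$, either $a\notin H_i$ or $H_i$ contains a neighborhood of $a$ in $Y$.
So there is $\rho>0$ such that for all $i<n$ and all $u\in Y$ with $d(u,a)<\rho$, the distance $d(u,H_i)$ is either $0$ or at least $\rho$.
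Put $W'=W$ and $\delta'=2^{-m}$.
Given $\rho'$ and $V$ as in $(*)$, let
\[
V'=\{u\in V\setminus H_m: d(u,a)<\rho'\}.
\]
This set is open, and it is non-empty because $a\in B_m$.
For $u\in V'$ and $\varepsilon\in[\rho',\rho]$, the condition $0<d(u,H_i)<\varepsilon$ holds for $i=m$ and fails for all $i<n$.
So $g(u,w,\varepsilon)\in[2^{-m},2^{-n}]\subseteq[\delta',\delta]$, as required.

Given $r\geq1$, take $U$ and $\delta$ from Lemma~\ref{lem:relay}.
Pick $x\in U$ and $w\in Y$ with $0<d(x,w)\leq\delta$.
Since $g$ does not depend on its second argument, it does not matter whether $w\in W$.
So there is $z\in Y$ with $c(x,w,z)=r$.
\end{proof}
\begin{Cor}\label{cor:lower}
If $X$ is metrizable and $k\geq 3$, then $T_k(X)\geq k!(k-1)!$.
\end{Cor}
\begin{proof}
Take $b$ and $c$ from Lemma~\ref{lem:zero}.
Color $s\in[X]^k$ by the type of $b[s]$, using one extra value when $b[s]$ is not proper.
Take the product of this coloring with the one that Lemma~\ref{lem:wild} provides for $c$ and $t=k!(k-1)!$.
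By Lemma~\ref{lem:types}, the product takes at least $k!(k-1)!$ values on every copy.
\end{proof}
At a singular cardinal of countable cofinality we will have only a chain of $F_\sigma$ sets.
The next lemma shows that such a chain still yields one color beyond Sierpi\'nski's.
\begin{Def}\label{def:split}
Let $Y\subseteq Z\subseteq\kappa^\omega$ and $e:Z^3\rightarrow 2$.
For a finite $s\subseteq Z$ with at least three elements, write $e(s)=e(x,y,z)$, where $x\prec y\prec z$ are the three latest elements of $s$.
We say that $e$ \emph{divides a type on $Y$} if for every $k\geq3$ there are proper sets $s,s'\in[Y]^k$ of the same type with $e(s)\neq e(s')$.
\end{Def}
\begin{Lemma}\label{lem:fsigma}
Let $Z\subseteq\kappa^\omega$ be the union of an increasing sequence $\langle Z_\xi:\xi<\theta\rangle$ of relatively $F_\sigma$ sets.
Let $\alpha(x)$ be the least $\xi$ with $x\in Z_\xi$.
There is $e:Z^3\rightarrow 2$ that divides a type on every copy on which $\alpha$ is one-to-one with range of order type $\omega$.
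\end{Lemma}
\begin{proof}
For $x\in Z$, write $Z_{\alpha(x)}$ as the union of an increasing sequence $\langle C_n(x):n<\omega\rangle$ of relatively closed sets.
When $\alpha(x)<\alpha(y)$, let $n(x,y)$ be the least $n$ with $x\in C_n(y)$.
Put $e(x,y,z)=1$ if and only if
\[
\alpha(x)<\alpha(y)\qquad\text{and}\qquad d\bigl(y,C_{n(x,y)}(x)\bigr)<d(y,z).
\]

Let $Y$ be a copy as in the statement.
By Lemma~\ref{lem:thin} we may assume that $\prec$ agrees on $Y$ with the order given by $\alpha$.
Every point of $Y$ is a limit of points of $Y$ on its right or a limit of points of $Y$ on its left.
So the points of one of these two kinds are dense in some cell.
Passing to that cell, and using symmetry, we may assume that the limits from the right are dense in $Y$.

Fix $k\geq 3$.
Split $k-3$ times at increasing levels, each time picking a point in one part and continuing in the other.
This gives a set $p$ of $k-3$ points and a cell $J$.
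If $u\subseteq J$ is a proper triple whose points are later than those of $p$, then $p\cup u$ is proper, its type is determined by the type of $u$, and $e(p\cup u)=e(u)$.
So it is enough to find two such triples of the same type on which $e$ differs.

Split $J$ into $A$ and $B$.
Then split $A$ into $A_0,A_1$ and split $B$ into $B_0,B_1$, with $A_0$ and $B_0$ the left parts.
Choose $x_0\prec x_1\prec\cdots$, all later than the points of $p$, alternately in $A_0$ and in $B_0$.
The natural numbers $n(x_i,x_{i+1})$ cannot strictly decrease forever.
So there is $i$ with
\[
n(x_i,x_{i+1})\leq n(x_{i+1},x_{i+2}).
\]
Put $x=x_{i+1}$ and $y=x_{i+2}$.
Then $x_i\in C_{n(x,y)}(x)$.
Let $D$ be whichever of $A,B$ contains $y$, so that $x_i,y\in D_0$ and $x\notin D$.
Pick $z\in D_1$ later than $y$.
Since $d(y,x_i)<d(y,z)$, we have $e(x,y,z)=1$.

Next pick a point $y'\in D_0$ that is later than $x$ and is a limit from the right.
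It does not belong to the closed set $C_{n(x,y')}(x)$, because $\alpha(x)<\alpha(y')$.
So there is $z'\in D_0$, later than $y'$ and to the right of $y'$, with $d(y',z')\leq d(y',C_{n(x,y')}(x))$.
Then $e(x,y',z')=0$.
The triples $\{x,y,z\}$ and $\{x,y',z'\}$ are proper and have the same type.
\end{proof}
We now decompose an arbitrary subspace of $\kappa^\omega$ by induction on its weight.
\begin{Lemma}\label{lem:decomp}
Let $Z\subseteq\kappa^\omega$.
Assume that the weight of $Z$ is less than $\aleph_\omega$, or that the covering hypothesis holds.
Then there are a partition $\PP$ of $Z$ into separable sets and functions $c:Z^3\rightarrow\omega$ and $e:Z^3\rightarrow 2$ such that every copy $Y\subseteq Z$ satisfies at least one of the following:
\begin{enumerate}
\item some copy $Y'\subseteq Y$ is contained in a member of $\PP$;
\item $c$ is wild on $Y$;
\item the weight of $Z$ is at least $\aleph_\omega$, and $e$ divides a type on $Y$.
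\end{enumerate}
\end{Lemma}
\begin{proof}
Let $\lambda$ be the weight of $Z$.
If $\lambda$ is countable, take the trivial partition.
Suppose that $\lambda$ is uncountable and that the lemma holds for smaller weights.
Note that if one of (1)--(3) holds for a copy contained in $Y$, then it holds for $Y$.

\smallskip
\emph{Case 1: $Z$ is the union of an increasing well-ordered sequence of relatively closed sets of weight less than $\lambda$.}
Define $\alpha$ as in Lemma~\ref{lem:chain}, and call its fibers \emph{layers}.
Apply the induction hypothesis to each layer, and let $\PP$ be the union of the resulting partitions.
On triples from a single layer, let $c$ and $e$ be the functions chosen for that layer.
On all other triples, let $c$ be the function from Lemma~\ref{lem:chain} and let $e$ be $0$.

Let $Y\subseteq Z$ be a copy.
By Lemma~\ref{lem:thin}(1), we may assume that $Y$ lies in one layer, or that $\alpha$ is one-to-one on $Y$ with range of order type $\omega$.
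In the first case the induction hypothesis applies.
In the second case Lemma~\ref{lem:chain} gives (2), because the triples that it provides do not lie in a single layer.

Case 1 applies whenever $\cf(\lambda)>\omega$.
Indeed, enumerate a dense subset of $Z$ in type $\lambda$ and take the closures of its proper initial segments.
They cover $Z$, since each point is the limit of a sequence from the dense set.

\smallskip
\emph{Case 2: $\cf(\lambda)=\omega$.}
Here $\lambda\geq\aleph_\omega$, so the covering hypothesis is available.
Apply it to a dense subset of $Z$ of size $\lambda$ and take closures.
This gives separable sets $E_\xi$, for $\xi<\lambda^+$, whose union is $Z$.
Fix an increasing sequence of infinite cardinals $\lambda_n<\lambda$ with supremum $\lambda$.
Write each ordinal $\xi<\lambda^+$ as an increasing union of sets $I_{\xi,n}$ with $|I_{\xi,n}|\leq\lambda_n$.
By recursion on $\xi$, let $C_{\xi,n}$ be the closure in $Z$ of
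\[
E_\xi\cup\bigcup\{C_{\zeta,n}:\zeta\in I_{\xi,n}\}.
\]
By induction on $\xi$, the set $C_{\xi,n}$ has weight at most $\lambda_n$ and increases with $n$.
It follows that the $F_\sigma$ sets $Z_\xi=\bigcup_nC_{\xi,n}$ increase with $\xi$ and cover $Z$.

Define $\alpha$ as in Lemma~\ref{lem:fsigma}, and again call its fibers layers.
The layer $\alpha^{-1}(\xi)$ is the increasing union of its intersections with the sets $C_{\xi,n}$.
So the lemma holds for each layer, by the induction hypothesis or by Case 1.
Let $\PP$ be the union of the partitions of the layers.
On triples from a single layer, use the functions chosen for that layer.
On all other triples, let $e$ be the function from Lemma~\ref{lem:fsigma} and let $c$ be $0$.
By Lemma~\ref{lem:thin}(1), every copy contains a copy that either lies in one layer or satisfies (3) by Lemma~\ref{lem:fsigma}.
\end{proof}
\begin{proof}[Proof of Theorems~\ref{thm:small} and~\ref{thm:all}]
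For Theorem~\ref{thm:all}, put $t=k!(k-1)!$.
By Corollary~\ref{cor:lower}, the two equalities in that theorem are equivalent to $T_k(X)\leq t$ and $T_k(S)\leq t$.
So in both theorems (b) implies (a), by Lemma~\ref{lem:image}.

Conversely, assume $T_k(X)\leq t$, and let $\kappa$ be the weight of $X$.
Take $b$ and $c_0$ from Lemma~\ref{lem:zero}.
Put $Z=b[X]$, a space of weight at most $\kappa$.
Take $\PP$, $c_1$ and $e$ for $Z$ from Lemma~\ref{lem:decomp}.
We claim that for each $l\geq 1$ there is $P_l\in\PP$ with
\[
P_l\rightarrow(\Q)^k_{l,t}.
\]
Suppose that this fails for some $l$.
For each $P\in\PP$, fix $f_P:[P]^k\rightarrow l$ that takes more than $t$ values on every copy in $P$.
Color $s\in[X]^k$ by the following data:
\begin{itemize}
\item the color of $s$ given by Lemma~\ref{lem:wild} for $c_0$ and $t$;
\item the color of $b[s]$ given by Lemma~\ref{lem:wild} for $c_1$ and $t$;
\item the type of $b[s]$, if $b[s]$ is proper, and the value $e(b[s])$;
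\item the value $f_P(b[s])$, if $b[s]$ is contained in some $P\in\PP$.
\end{itemize}
This is a finite coloring, so it takes at most $t$ values on some copy $Y\subseteq X$.
Then $c_0$ is not wild on $Y$.
So after shrinking $Y$ we may assume that $b[Y]$ is a copy, and Lemma~\ref{lem:decomp} applies to it.
Alternative (1) is impossible by the choice of the colorings $f_P$.
Alternative (2) is impossible by Lemma~\ref{lem:wild}.
Alternative (3) does not arise if $\kappa<\aleph_\omega$.
In the setting of Theorem~\ref{thm:all}, alternative (3) and Lemma~\ref{lem:types} give at least $k!(k-1)!+1=t+1$ colors on $Y$.
This contradiction proves the claim.

Let $S=\bigcup_lP_l$.
Then $T_k(S)\leq t$, and $b^{-1}$ is a continuous injection of $S$ into $X$.
The space $S$ is separable, metrizable and zero-dimensional, so it is homeomorphic to a subspace of $2^\omega$.
\end{proof}
It remains to derive the corollaries.
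\begin{proof}[Proof of Corollaries~\ref{cor:line} and~\ref{cor:ch}]
Let $X$ be metrizable of weight less than $\aleph_\omega$.
Suppose that $t=T_k(X)$ is finite.
Take $S$ from Theorem~\ref{thm:small}, and let $X'$ be its image in $X$.
Then $X'$ is separable, and Lemma~\ref{lem:image} gives
\[
t\leq T_k(X')\leq T_k(S)\leq t\qquad\text{and}\qquad T_k(2^\omega)\leq T_k(S).
\]
So $T_k(X')=T_k(X)\geq T_k(2^\omega)$.
If $T_k(X)=\infty$, the same holds for any separable $X'\subseteq X$.
By Lemma~\ref{lem:image}, $T_k(X)=T_k(2^\omega)$ whenever $X$ contains a Cantor set.
In particular $T_k(\R)=T_k(2^\omega)$, and Corollary~\ref{cor:line} follows.
For Corollary~\ref{cor:ch}, apply Theorem~\ref{thm:known}(2) to $\R$.
\end{proof}
\begin{proof}[Proof of Corollary~\ref{cor:all}]
Assume the covering hypothesis, and let $X$ be metrizable with $T_k(X)=k!(k-1)!$.
The set $S$ from Theorem~\ref{thm:all} embeds in $\R$.
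So $T_k(\R)=k!(k-1)!$, by Lemma~\ref{lem:image} and Corollary~\ref{cor:lower}.
This proves (1).
Under the assumptions of (2), the covering hypothesis holds, and $T_k(\R)=\infty$ by Theorem~\ref{thm:known}(2).
So (2) follows from (1) and Corollary~\ref{cor:lower}.
\end{proof}

\end{document}
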